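\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\begin{document}

\begin{center}
{\Large\bf The classical and noncommutative Sprott systems\\[3pt] A, B, C and E have no polynomial jerk dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Polynomial jerk equations are known for fifteen of the nineteen Sprott systems, both classical and noncommutative. We prove that the other four have none. No nonconstant polynomial in their coordinates, of any degree and with any smooth time-dependent coefficients, obeys a polynomial jerk equation. We also bound from below the degree of the Jacobian of the jerk transformation, and find all variables for which this Jacobian is affine. The nonexistence result extends to the Lorenz system.
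\end{abstract}
\bigskip

Many simple chaotic flows in three dimensions are known, for instance those of Lorenz \cite{lorenz} and R\"ossler \cite{rossler} and the nineteen quadratic systems A--S of Sprott \cite{sprott}. Since the work of Gottlieb \cite{gottlieb} and Linz \cite{linz} it has been asked which of them can be written as a single third-order equation, called a jerk equation.

For the Sprott systems the basic result is due to Eichhorn, Linz and H\"anggi \cite{elh}. Taking one of the original coordinates as the unknown, they obtained polynomial jerk equations for all systems except A, B, C and E. Daszkiewicz \cite{dasz} defined the Sprott systems on a noncommutative space and carried these fifteen equations over, with the same four entries left empty. For those four systems, and for the Lorenz system \cite{linz,ginoux}, elimination gives equations with denominators. The denominators are tied to the loss of observability from the chosen variable \cite{letellier}. One may hope to remove them by a better choice of the unknown. A recent screening of twelve Lorenz observables found no uniformly good one \cite{shaa}, but no finite test of this kind can decide the question.

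In this article we decide it for all polynomial unknowns at once and for every smooth deformation, including the zero one. The proof splits the flow into an integrable leading part and corrections. This device is familiar from the study of invariant algebraic surfaces \cite{sd,lz}, and the integrable limit of the Lorenz system goes back to \cite{robbins}. Here we apply it to the Jacobian of the jerk transformation, where the main difficulty is that the leading terms may cancel.

We first recall the models. In \cite{dasz} the coordinates satisfy $[\hat x_j,\hat x_k]=if_{jk}(t)$ with real antisymmetric $f_{jk}$, and each mixed product in the equations is replaced by
\begin{equation}
x_j\star x_k=x_jx_k+\tfrac i2f_{jk}(t).
\end{equation}
We assume that the $f_{jk}$ are smooth, write $(x,y,z)$ for $(x_1,x_2,x_3)$, and put
\begin{equation}
a(t)=\tfrac i2f_{23}(t),\qquad b(t)=1-\tfrac i2f_{12}(t).
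\end{equation}
The four systems then take the following form, the classical case being $a=0$, $b=1$:

\begin{center}
\begin{tabular}{clll}
\hline
type & 1st equation & 2nd equation & 3rd equation\\
\hline
A & $\dot x=y$ & $\dot y=-x+yz+a$ & $\dot z=1-y^2$\\
B & $\dot x=yz+a$ & $\dot y=x-y$ & $\dot z=b-xy$\\
C & $\dot x=yz+a$ & $\dot y=x-y$ & $\dot z=1-x^2$\\
E & $\dot x=yz+a$ & $\dot y=x^2-y$ & $\dot z=1-4x$\\
\hline
\end{tabular}

\medskip
{\bf Table 1.} The four remaining noncommutative Sprott systems.
\end{center}

An \emph{observable} is a polynomial $h$ in $x,y,z$ whose coefficients are smooth complex functions on a time interval.\footnote{This includes all $\star$-polynomials, since they are ordinary polynomials with coefficients depending on $f_{jk}(t)$.} It is \emph{nonconstant} if it depends on $(x,y,z)$ at some time. Let $\delta$ be the total time derivative along the system. We say that $h$ obeys a \emph{polynomial jerk equation} if
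\begin{equation}\label{jerk}
\delta^3h=J(h,\delta h,\delta^2h,t)
\end{equation}
identically, where $J$ is a polynomial in its first three arguments with smooth coefficients. We do not require that $x,y,z$ can be recovered from $h,\delta h,\delta^2h$. Write $\{\cdot,\cdot,\cdot\}$ for the Jacobian determinant with respect to $(x,y,z)$, and put
\begin{equation}
W(h)=\{h,\delta h,\delta^2h\}.
\end{equation}
The functions $h,\delta h,\delta^2h$ fail to be local coordinates exactly where $W(h)=0$. By triangularity,
\begin{equation}\label{scale}
W\big(c(t)h+c_0(t)\big)=c(t)^3\,W(h).
\end{equation}
Unless stated otherwise, degrees are counted with the weights given in Table 2.

\begin{theorem}\label{t1}
Let $h$ be a nonconstant observable of a system from Table 1. On some subinterval, $h$ has a fixed degree $d\ge1$ and the degree of $W(h)$ is one of the numbers in Table 2. In particular, $W(h)$ is nonconstant.

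If $W(h)$ is affine in $x,y,z$, then on this subinterval $h=c(t)h_*+c_0(t)$, with $h_*$ from the last column of the table. Conversely, all such $h$ have affine $W(h)$.
\end{theorem}

\begin{center}
\begin{tabular}{ccll}
\hline
type & weights of $x,y,z$ & possible degrees of $W(h)$ & $h_*$\\
\hline
A & $1,1,1$ & $3d,\ 3d-1,\ 3d-2$;\quad $3d-4$ (if $d\ge2$) & $x$\\
B & $2,1,2$ & $3d-2$;\quad $3d-4$ (if $d\ge2$); & $y$,\\
  &         & $3d-6,\ 3d-8,\ 3d-9$ (if $d\ge4$) & $z+\frac12y^2\pm2iy$\\
C & $1,1,1$ & $3d,\ 3d-1,\ 3d-2$ & $y$\\
E & $1,1,1$ & $3d,\ 3d-1,\ 3d-2$ & $z$\\
\hline
\end{tabular}

\medskip
{\bf Table 2.} The degree of the Jacobian, and the variables for which it is affine.
\end{center}

\begin{theorem}\label{t2}
No nonconstant observable of a system from Table 1 obeys a polynomial jerk equation on any time interval.
\end{theorem}

Together with \cite{elh,dasz}, this shows that exactly fifteen Sprott systems have polynomial jerk dynamics, whatever the deformation.

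We begin the proofs with the splitting of $\delta$. For system C we use $(x,-z,-y)$ as new coordinates, again called $(x,y,z)$, so that C and E have the same quadratic part. Then $\delta=\delta_0+\delta_1+\delta_2+\delta_3$, where $\delta_j$ raises the degree by $1-j$:

\begin{center}
\begin{tabular}{cllll}
\hline
type & $\delta_0$ & $\delta_1$ & $\delta_2$ & $\delta_3$\\
\hline
A & $yz\p_y-y^2\p_z$ & $\p_t+y\p_x-x\p_y$ & $a\p_y+\p_z$ & $0$\\
B & $yz\p_x+x\p_y-xy\p_z$ & $\p_t-y\p_y$ & $0$ & $a\p_x+b\p_z$\\
C & $yz\p_x+x^2\p_y$ & $\p_t-z\p_z-x\p_z$ & $a\p_x-\p_y$ & $0$\\
E & $yz\p_x+x^2\p_y$ & $\p_t-y\p_y-4x\p_z$ & $a\p_x+\p_z$ & $0$\\
\hline
\end{tabular}

\medskip
{\bf Table 3.} The homogeneous parts of the time derivative.
\end{center}

Let $\kappa=1$ for C and $\kappa=4$ for E. A prime always denotes $\delta_0$. A rational function $u$ of $x,y,z$ is called an \emph{invariant} if $u'=0$. At a fixed time $t$, we write $u\equiv v$ if $u-v=F'$ for some rational $F$. Such a congruence may be multiplied by an invariant.

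Each field $\delta_0$ has two basic invariants, and its orbits are known explicitly:
\begin{align}
&\text{A}: && x,\quad N=y^2+z^2; && x=s,\quad y=\frac r{\cosh r\tau},\quad z=-r\tanh r\tau,\label{oA}\\
&\text{B}: && w=z+\tfrac12y^2,\quad H=x^2+z^2; && y=2rs\,{\rm cn}(r\tau;s),\quad x=\p_\tau y,\quad w=r^2(2s^2-1),\label{oB}\\
&\text{C, E}: && z,\quad H=2x^3-3y^2z; && x=\frac{6r^2}{s}\wp(r\tau),\quad y=\frac{6r^3}{s^2}\frac{d\wp}{du}(r\tau),\quad z=s.\label{oC}
\end{align}
Here $\tau\in\mathbb C$, $r>0$ and $0<s<1$. The function cn is the Jacobi cosine of modulus $s$, and $\wp(u)$ is the Weierstrass function with $(d\wp/du)^2=4\wp^3-1$; see \cite{ww}. On these orbits $N=r^2$, $H=r^4$ and $H=108r^6/s^3$, respectively. Hence $(\tau,r,s)$ are local coordinates near a generic point, and $\delta_0=\p_\tau$. A polynomial that vanishes on the orbits for almost all $(r,s)$ is zero, and ``generic orbit'' is meant in this sense.

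The orbits (\ref{oA}) and (\ref{oC}) have a period of the form ${\rm const}/r$. The orbits (\ref{oB}) have the two periods
\begin{equation}\label{per}
T_1=4K(s)/r,\qquad T_2=4iK\big(\sqrt{1-s^2}\big)/r,
\end{equation}
where $K$ is the complete elliptic integral of the first kind, and $dK/ds>0$.

Every polynomial invariant is a polynomial in the two basic ones. Indeed, over the ring they generate, all polynomials are spanned by the monomials $z^j,yz^j$ for A, by $y^j,xy^j$ for B, and by $y^j,xy^j,x^2y^j$ for C and E. These monomials remain linearly independent on each orbit. To see this, use the substitution $\tau\to\tau+i\pi/r$ for A, the substitution $\tau\to-\tau$ for B, and the distinct pole orders for C and E.

For A, C and E the field $\delta_0$ commutes with an additional field $S$. Putting $P=[S,\delta_1]$, we have
\begin{equation}
\begin{array}{llll}
\text{A}: & S=\p_x=\p_s, & P=-\p_y, & N=y^2+z^2,\\[2pt]
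\text{C, E}: & S=z\p_z-x\p_x-2y\p_y=s\p_s, & P=2\kappa x\p_z, & N=z^3H.
\end{array}
\end{equation}
In both cases $N$ is a function of $r$ alone, so $N'=SN=0$.

Next we determine which invariants of $\delta_0$ survive the first correction.

\begin{lemma}\label{l1}
Let $u_0,u_1,u_2$ be invariants. Each of the congruences
\[
u_0+u_1y+u_2z\equiv0\ \ ({\rm A}),\qquad u_0+u_1y^2\equiv0\ \ ({\rm B}),\qquad u_0+u_1x\equiv0\ \ ({\rm C,E})
\]
forces its coefficients $u_j$ to vanish. In particular, congruent invariants are equal.
\end{lemma}

\begin{proof}
On a generic orbit the $u_j$ are constants, and the left side has a meromorphic primitive $F(\tau)$ with the periods of the orbit.

For A the residues at $r\tau=\pm i\pi/2$ are $\mp iu_1-u_2$, and both must vanish. So $u_1=u_2=0$, and the periodicity of $F$ gives $u_0=0$.

For C and E the function $F$ is elliptic with at most one simple pole per cell, and is therefore constant.

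For B the function $y^2$ has periods $T_1/2$ and $T_2/2$, with one double pole per cell. The difference $F(\tau+T_j/2)-F(\tau)$ is a constant, and twice this constant is zero. So $F$ is again elliptic with at most one simple pole per cell, and is constant.
\end{proof}

\begin{lemma}\label{l2}
Let $g$ be a homogeneous observable of positive degree with $g'=0$ at all times. Suppose that at some time $g\neq0$ and $\delta_1g$ is congruent to an invariant. Then either the system is {\rm A} and $g=cR^n$ at that time, where $R=x^2+y^2+z^2$, or the system is {\rm B} and $g=cH^n$.

Moreover, $PN\not\equiv0$ for {\rm A, C} and {\rm E}.
\end{lemma}

\begin{proof}
Regard $g$ as a polynomial in the basic invariants. Then
\begin{equation}\label{d1}
\delta_1g=g_t+(g_x-2xg_N)\,y\quad({\rm A}),\qquad\qquad\delta_1g=g_t-g_w\,y^2\quad({\rm B}).
\end{equation}
By Lemma \ref{l1}, $g$ depends only on $x^2+N=R$ in the first case and only on $H$ in the second. Homogeneity gives the stated form. For A we also have $PN=-2y\not\equiv0$.

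For C and E we use the identities
\[
(xy)'=\tfrac12(5y^2z+H),\qquad(x^2y)'=\tfrac12(7xy^2z+xH).
\]
The first shows that $y\p_yg$ and $z\p_zg$ are congruent to invariants. The second gives
\begin{equation}\label{mel}
x\p_z(z^pH^q)\equiv\big(p+\tfrac37q\big)z^{p-1}H^q\,x .
\end{equation}
Since $p+\frac37q>0$ for each monomial of $g$, we obtain $\delta_1g\equiv u_0+u_1x$ with $u_1\ne0$. By Lemma \ref{l1} this is not congruent to an invariant. Taking $p=3$, $q=1$ in (\ref{mel}) gives $PN\equiv\frac{48}7\kappa z^2Hx\not\equiv0$.
\end{proof}

We now describe when the leading term of the Jacobian can vanish.

\begin{lemma}\label{l3}
Let $g$ and $k$ be polynomials.

{\rm(i)} If $g'\ne0$ and $\{g,g',g''\}=0$, then the system is not {\rm B}, and $Sg=0$.

{\rm(ii)} If $g$ is a nonconstant invariant, $k'\neq0$ and $\{g,k,k'\}=0$, then the system is not {\rm B}, and $Sg=Sk=0$.
\end{lemma}

\begin{proof}
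We use the coordinates $(\tau,r,s)$ and fix a generic orbit. Up to a nonzero factor, the Jacobian in (i) is the Wronskian in $\tau$ of $g_\tau,g_r,g_s$. The Jacobian in (ii) is the Wronskian of $k_\tau$ and $Vk$, where $V=g_s\p_r-g_r\p_s\neq0$. Meromorphic functions with zero Wronskian are linearly dependent. So in both cases there are a constant $c$ and a nonzero vector $V=c_1\p_r+c_2\p_s$ such that
\begin{equation}\label{dep}
Vf=cf_\tau\quad\text{for all }\tau,\qquad f_\tau\neq0,
\end{equation}
where $f=g$ in (i) and $f=k$ in (ii).

Let $T(r,s)$ be a period of the orbits, and apply $V$ to $f(\tau+T,r,s)=f(\tau,r,s)$. By (\ref{dep}) the function $Vf$ is periodic, so we get $(VT)f_\tau=0$. Thus
\begin{equation}\label{VT}
VT=0 .
\end{equation}

For B this holds for both periods (\ref{per}). Their ratio depends only on $s$ and has nonzero derivative, so $c_2=0$. Then $VT_1=0$ gives $c_1=0$, a contradiction.

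For A, C and E, equation (\ref{VT}) gives $c_1=0$. In case (ii) this already says that $Sg=0$. We may now write (\ref{dep}) as $f_s=cf_\tau$. The nonconstant function $f$ has a pole in $\tau$. For C and E this is because it is elliptic, and for A because it is periodic and bounded as ${\rm Re}\,\tau\to\pm\infty$. Moreover $f=\sum_ms^mf_m(\tau,r)$ is a finite sum. Hence for generic $s$ the order of $f_s$ at this pole is at most that of $f$, while the order of $f_\tau$ is greater. It follows that $c=0$ and $Sf=0$.
\end{proof}

From now on we write $h=g+h_1+h_2+\dots$, where $g$ and $h_j$ are homogeneous of degrees $d$ and $d-j$.

\begin{lemma}\label{l4}
Let the system be {\rm A, C} or {\rm E}, and suppose that $g'\neq0$ and $Sg=0$ at all times. Then $W(h)$ has degree $3d-1$.
\end{lemma}

\begin{proof}
The polynomials $g,g',g''$ depend only on $\tau$ and $r$, so the component of $W(h)$ of degree $3d$ vanishes. The differentials $dg$ and $dg'$ are independent. Otherwise (\ref{dep}) would hold with $f=g$ and $V=\p_r$, contrary to (\ref{VT}). Hence $dg''=p\,dg+q\,dg'$ with rational $p,q$, and every vector field that annihilates $g$ and $g'$ is proportional to $S$.

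The second components of $\delta h$ and $\delta^2h$ are $k_1=h_1'+\delta_1g$ and $l_1=k_1'+\delta_1g'$. The component of $W(h)$ of degree $3d-1$ is
\begin{align*}
\{h_1,g',g''\}+\{g,k_1,g''\}+\{g,g',l_1\}
=\{g,g',l_1\}-p\{g,g',h_1\}-q\{g,g',k_1\}.
\end{align*}
This is a nonzero multiple of $Sl_1-pSh_1-qSk_1$.

Suppose that it vanishes at some time. Choose a rational vector field $Z$ with $Zg=Sh_1$ and $Zg'=Sk_1$. Then also $Zg''=Sl_1$. Since $S$ commutes with $\delta_0$ and annihilates $g$ and $g'$,
\[
Sk_1=(Sh_1)'+Pg,\qquad Sl_1=(Sk_1)'+Pg'.
\]
These equations say that $[Z,\delta_0]-P$ annihilates $g$ and $g'$. It is therefore proportional to $S$, and it annihilates $N$. So $PN=[Z,\delta_0]N=-(ZN)'\equiv0$, which contradicts Lemma \ref{l2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
An observable either vanishes at all times or is a nonzero polynomial at every time of some subinterval. We use this finitely many times, passing to the subinterval without comment. In particular, we may assume that $d\ge1$ is fixed and that $g\ne0$ at all times.

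The Jacobian of three homogeneous polynomials, if nonzero, has degree equal to the sum of their degrees minus $3$, or minus $5$ for B. Put $k=h_1'+\delta_1g$, the component of $\delta h$ of degree $d$.

\emph{Case 1: $g'\ne0$.} The leading components of $h,\delta h,\delta^2h$ are $g,g',g''$. By Lemma \ref{l3}(i), $\deg W=3d-2$ for B, and $\deg W=3d$ for the other systems if $Sg\ne0$. If $Sg=0$, Lemma \ref{l4} gives $\deg W=3d-1$.

\emph{Case 2: $g'=0$ and $k'\ne0$.} The leading components are $g,k,k'$. We claim that their Jacobian is nonzero. By Lemma \ref{l3}(ii), it suffices to treat A, C and E with $Sg=0$ at all times, and to show that $Sk\ne0$. Here $g$ is a nonconstant function of $N$, so Lemma \ref{l2} gives
\[
Sk=(Sh_1)'+Pg\equiv\frac{dg}{dN}\,PN\not\equiv0 .
\]
Thus $\deg W=3d-2$ for A, C and E. For B we get $\deg W=3d-4$, and $d\ge2$ because its homogeneous invariants have even degree.

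\emph{Case 3: $g'=k'=0$.} Since $\delta_1g\equiv k$, Lemma \ref{l2} shows that the system is A or B, with $g=c(t)R^n$ or $g=c(t)H^n$. By (\ref{scale}) we may divide $h$ by $c$, and this keeps $k$ invariant. Now $\delta_1g=0$, so $k=h_1'\equiv0$. Lemma \ref{l1} gives $k=0$, and hence $h_1$ is an invariant.

For A we have $d=2n$. By (\ref{d1}), the component of $\delta h$ of degree $d-1$ is
\[
m=h_2'+\delta_1h_1+\delta_2g\equiv u_0+u_1y+2nR^{n-1}z
\]
with invariants $u_0,u_1$. Lemma \ref{l1} gives $m'\neq0$. Since $Sg\neq0$, Lemma \ref{l3}(ii) gives $\{g,m,m'\}\neq0$. So $\deg W=3d-4$.

For B we have $d=4n$. The invariant $h_1$ has odd degree, so $h_1=0$. The component of $\delta h$ of degree $d-1$ is then $h_2'$. If $h_2'\neq0$, it is not an invariant by Lemma \ref{l1}, and Lemma \ref{l3}(ii) gives $\deg W=3d-6$.

If $h_2'=0$, we pass to the component of degree $d-2$. Using (\ref{d1}), $x=y'\equiv0$ and $z=w-\frac12y^2$, we find
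\[
m=h_3'+\delta_1h_2+\delta_3g\equiv\p_th_2+2nbwH^{n-1}-\big(\p_wh_2+nbH^{n-1}\big)y^2 .
\]
If $m'\neq0$, Lemma \ref{l3}(ii) gives $\deg W=3d-8$.

If $m'=0$, Lemma \ref{l1} gives $\p_wh_2=-nbH^{n-1}$. No power of $H$ has degree $4n-2$, so $h_2=-nbwH^{n-1}$ and
\[
m=n(2b-\dot b)\,wH^{n-1}.
\]
This is nonzero because ${\rm Re}(2b-\dot b)=2$. The polynomial $\delta^2h$ now has degree at most $d-2$, and its component $l$ of that degree is congruent to $\delta_1m$. As $m$ is not a multiple of a power of $H$ by a constant, Lemma \ref{l2} gives $l'\ne0$. The invariants $g$ and $m$ are independent, so $\{g,m,l\}$ is a nonzero multiple of $l'$. Thus $\deg W=3d-9$. This establishes the degrees in Table 2.

It remains to find the observables with affine $W$. For A, C and E, degree one occurs exactly in Case 2 with $d=1$. Then $g$ is a linear invariant, which in the original coordinates is a multiple of $x$, $y$ or $z$, respectively. The converse follows from Table 4 below and (\ref{scale}).

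For B an affine polynomial has degree at most $2$. This leaves $d=1$, where $h_*=y$, and Case 2 with $d=2$. In the latter case we may take $h=w+c_1(t)y$. Then $k=c_1x-y^2$ and
\[
\{w,k,k'\}=c_1^2z-2c_1x-(c_1^2+4)y^2 .
\]
The lower components of $W$ are multiples of $y$ and $1$. So $W$ is affine exactly when $c_1=\pm2i$.
\end{proof}

We turn to the jerk equation itself. The idea is that (\ref{jerk}) would make $W(h)=0$ an invariant surface.

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that (\ref{jerk}) holds, and work on the subinterval given by Theorem \ref{t1}. Let $\Delta$ be the divergence of the system. For any observables,
\[
\delta\{f_1,f_2,f_3\}=\{\delta f_1,f_2,f_3\}+\{f_1,\delta f_2,f_3\}+\{f_1,f_2,\delta f_3\}-\Delta\{f_1,f_2,f_3\}.
\]
Writing $J_3$ for the derivative of $J$ in its third argument, we obtain for $W=W(h)$
\begin{equation}\label{darb}
\delta W=\lambda W,\qquad\lambda=J_3(h,\delta h,\delta^2h,t)-\Delta .
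\end{equation}
Comparing degrees gives $\lambda=\lambda_0+\lambda_1(t)$, where $\lambda_0$ is homogeneous of degree one. It suffices to prove that $\lambda_0=0$. Indeed, $F=W\exp(-\int\lambda_1dt)$ is then a nonconstant observable with $\delta F=0$. So $W(F)=0$, contrary to Theorem \ref{t1}.

\emph{Systems} C \emph{and} E. The leading component $W_0$ of $W$ satisfies $\lambda_0=W_0'/W_0$. So $\lambda_0$ has only simple poles on a generic orbit. Since $x$ and $y$ have poles of orders $2$ and $3$, we get $\lambda_0=cz$. Then $W_0$ is an elliptic function proportional to $e^{cs\tau}$, which forces $c=0$.

\emph{System} B. If $d=1$, then $W=c(t)y$, and $y$ does not divide $\delta y=x-y$. This contradicts (\ref{darb}), so $d\ge2$. In Case 3 we divide $h$ by $c(t)$ as before, which does not change the algebra generated by $h,\delta h,\delta^2h$ at a given time. In every case of the preceding proof, the leading components of these three polynomials had nonzero Jacobian and degrees at least $2$. They are thus algebraically independent, and every nonconstant polynomial in $h,\delta h,\delta^2h$ has degree at least $2$. Since $\Delta=-1$, formula (\ref{darb}) gives $\lambda_0=0$.

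\emph{System} A.\footnote{For the undeformed autonomous system the absence of invariant algebraic surfaces is known; see \cite{mv,mr}. We need it with the forcing $a(t)$ and with time-dependent coefficients.} Here we give $x,y,z$ the weights $2,1,1$, shrinking the interval so that $W$ has a fixed degree. The leading part of $\delta$ is now $\delta_0-x\p_y$, of degree one, so $\lambda_0$ is a linear form in $y,z$. Write the leading component of $W$ as $x^e(F_0+xF_1+\dots)$. The $F_j$ are forms in $y,z$, with $F_0\ne0$, and $F_1$ is zero or has degree $\deg F_0-2$. From (\ref{darb}),
\[
F_0'=\lambda_0F_0,\qquad F_1'-\p_yF_0=\lambda_0F_1 .
\]
By the first equation, each linear factor $\ell=py+qz$ of $F_0$ divides $\ell'=y(pz-qy)$. Hence $F_0=c\,y^j(y+iz)^m(y-iz)^n$. The two equations give $(F_1/F_0)'=\p_yF_0/F_0$. Since $(z/y)'=-N/y$, this becomes
\[
\Big(\frac{F_1}{F_0}+\frac{jz}{Ny}\Big)'=\frac{(m+n)y+i(n-m)z}N .
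\]
Lemma \ref{l1} gives $m=n=0$. The expression in brackets is then an invariant, homogeneous of degree $-2$ in $y,z$, so it equals $\gamma/N$ with constant $\gamma$. Therefore $NF_1=c\,y^{j-1}(\gamma y-jz)$. If $j>0$, the quadratic form $N$ would divide a nonzero linear form. So $j=0$, $F_0$ is constant, and $\lambda_0=0$.
\end{proof}

The four empty entries in the tables of \cite{dasz} can thus be filled only by nonpolynomial equations. By Theorem \ref{t1}, the variables $h_*$ give the simplest possible Jacobian. For the coordinate functions among them, direct elimination in the original variables of Table 1 gives the following equations.\footnote{For $a=0$ the first row is the equation of Gottlieb \cite{gottlieb}. The elimination is routine. What is new is that no polynomial unknown removes the denominator.}

\begin{center}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{clc}
\hline
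type & jerk dynamics & $W$\\
\hline
A & $\dddot x=\dfrac{\ddot x(\ddot x+x-a)}{\dot x}-\dot x^3+\dot a$ & $y$\\
B & $\dddot y=-\ddot y+\dfrac{\dot y(\ddot y+\dot y-a)}{y}+by-y^2(\dot y+y)+\dot a$ & $-y$\\
C & $\dddot y=-\ddot y+\dfrac{\dot y(\ddot y+\dot y-a)}{y}+y-y(\dot y+y)^2+\dot a$ & $-y$\\
E & $\dddot z=-\ddot z+\dfrac{\dot z(\ddot z+4a)}{z}-\dfrac z4(1-\dot z)^2-4(a+\dot a)$ & $16z$\\[6pt]
\hline
\end{tabular}

\medskip
{\bf Table 4a.} The rational jerk dynamics.

\bigskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
\hline
type & \multicolumn{2}{l}{remaining coordinates}\\
\hline
A & $y=\dot x$ & $z=(\ddot x+x-a)/\dot x$\\
B, C & $x=\dot y+y$ & $z=(\ddot y+\dot y-a)/y$\\
E & $x=(1-\dot z)/4$ & $y=-(\ddot z+4a)/(4z)$\\
\hline
\end{tabular}

\medskip
{\bf Table 4b.} Recovery of the other two coordinates.
\end{center}

The argument for system B also applies to the Lorenz system
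\begin{equation}\label{lor}
\dot x_1=\sigma(x_2-x_1),\qquad\dot x_2=\rho x_1-x_2-x_1\star x_3,\qquad\dot x_3=x_1\star x_2-\beta x_3 .
\end{equation}

\begin{theorem}\label{t3}
Let $\sigma\ne0$ and $\beta\notin\{1,\,2\sigma,\,6\sigma-2\}$, and let $\rho$ and the smooth functions $f_{jk}(t)$ be arbitrary. Then every nonconstant observable $h$ of {\rm(\ref{lor})} has nonconstant $W(h)$ and obeys no polynomial jerk equation.
\end{theorem}

\begin{proof}
Put $(x,y,z)=(\sigma x_2,\,x_1,\,-\sigma x_3)$ and use the weights $2,1,2$. Then $\delta_0$ is the same as for B, so Lemmas \ref{l1} and \ref{l3} hold. The next part is
\[
\delta_1=\p_t-x\p_x-\sigma y\p_y-\beta z\p_z .
\]
From $(xy)'=H+2wz-3z^2$ we get $3z^2\equiv H+2w^2-wy^2$, and hence
\[
\delta_1w=-\beta w-(\sigma-\tfrac12\beta)y^2,\qquad
\delta_1H\equiv-\tfrac23(\beta+2)H-\tfrac23(\beta-1)(2w^2-wy^2).
\]
Define
\[
G=H+\frac{2(\beta-1)}{3(2\sigma-\beta)}\,w^2,\qquad\nu=-\frac{4(\beta-1)(6\sigma-\beta-2)}{9(2\sigma-\beta)}\neq0 .
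\]
Then $\delta_1G\equiv-\frac23(\beta+2)G+\nu w^2$. For an invariant $g(w,G)$ it follows that $\delta_1g$ is congruent to an invariant minus $(\sigma-\frac12\beta)g_wy^2$. So Lemma \ref{l2} holds with $G$ in place of $H$.

Cases 1 and 2 in the proof of Theorem \ref{t1} are unchanged. In Case 3 we may take $g=G^n$, and Lemma \ref{l1} gives
\[
k=nG^{n-1}\big(\nu w^2-\tfrac23(\beta+2)G\big).
\]
This invariant is independent of $g$. The polynomial $\delta^2h$ has degree at most $d$, and its component $l\equiv\delta_1k$ of that degree has $l'\ne0$ by Lemma \ref{l2}. Hence $\{g,k,l\}\ne0$ and $\deg W=3d-5>0$.

The proof of Theorem \ref{t2} for B now applies as it stands, since the divergence is constant and $y$ does not divide $\delta y=x-\sigma y$.
\end{proof}

Theorem \ref{t3} covers the classical values $\sigma=10$, $\beta=8/3$. None of the three exclusions on $\beta$ can simply be dropped. Each contains parameters for which the undeformed system has a nonconstant polynomial $F$ with $\delta F={\rm const}\cdot F$ \cite{kus}, and such an $F$ obeys a linear jerk equation.

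We close with a remark on scope. Theorems \ref{t2} and \ref{t3} also apply to the undeformed real systems, because a polynomial identity valid on an open set of real initial data is valid on $\mathbb C^3$. The surface $W(h)=0$, however, is guaranteed to be nonempty only in the complex phase space, which is the natural one for the noncommutative models. Our results therefore do not exclude nonpolynomial jerk equations that are regular on a real region.

\end{document}
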